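\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathscr{B}}
\newcommand{\bnk}{\mathscr{B}_n^k}
\newcommand{\KT}{\mathbb{KT}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\s}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\cp}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\title{On the freeness of the cyclotomic BMW algebras:\\
a direct proof by reduction to two strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilcox and Yu proved that, over any commutative ring with admissible parameters, the
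cyclotomic Birman--Murakami--Wenzl (BMW) algebra $\bnk$ is free of rank $k^n(2n-1)!!$,
has an explicit basis, and is isomorphic to the cyclotomic Kauffman tangle algebra. We give
a short proof of this theorem. Admissibility says that the defining polynomial generates an
ideal which is stable under two operators. A calculation on two strands then shows that the
cyclotomic skein relation does nothing more than reduce the label of each arc modulo this
ideal. No universal admissible ring, cyclotomic Brauer algebra or representation theory is
needed. The necessity of the admissibility conditions comes out of the same argument.

\medskip\noindent
\emph{Keywords:} cyclotomic BMW algebras; affine tangles; skein modules; admissibility.

\noindent\emph{MSC:} 16G99, 20F36, 57K31.
\end{abstract}

\section{Introduction}

The BMW algebras \cite{BW89,M87} encode the skein relation of the Kauffman polynomial.
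Morton and Wassermann \cite{MW89} identified them with algebras of tangles, free of rank
$(2n-1)!!$. For tangles in a solid torus there is an extra generator $Y$, in which one strand
winds around the hole. This leads to the affine BMW algebras, for which the corresponding
results are due to Goodman and Hauschild \cite{GH06}. H\"aring-Oldenburg's cyclotomic BMW
algebra $\bnk$ \cite{HO01} is obtained by imposing an equation $f(Y)=0$ of degree $k$.

One expects each of the $n$ arcs of a tangle to carry one of $k$ labels, giving the rank
$k^n(2n-1)!!$. For arbitrary parameters this fails already when $n=2$. Wilcox and Yu
\cite{WY06,WY09} found the right conditions on the parameters, called \emph{admissibility}.
They proved \cite[Corollary~8.2]{WY09} that over every commutative ring with admissible
parameters $\bnk$ has an explicit basis of the expected size and is isomorphic to an algebra
of tangles. In this paper we give a new proof of that result in the same generality and with
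the same basis (Theorem~\ref{thm:main}).

The earlier proofs known to us establish linear independence for generic admissible parameters
and then specialise. Wilcox and Yu analyse the zero divisors of a universal admissible ring,
construct a Markov trace over it, and deduce its nondegeneracy from that of a trace on the
cyclotomic Brauer algebra. Under additional hypotheses on the ground ring, Goodman and
Hauschild Mosley \cite{GH1,GH2} determine the generic semisimple structure of the algebras,
Rui, Xu and Si \cite{RX,RS} construct seminormal representations, and Gao, Rui and Song
\cite{GRS} use parabolic category $\mathcal O$ for quantum groups.

We compute the cyclotomic quotient directly. Affine tangles have a basis in which the arcs lie
in separate layers, each labelled by a power of $Y$. Consider the span of the layered tangles
in which some label is a multiple of $f$. It is enough to show that this span is closed under
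composition with crossings, cups and caps. Closure is a matter of isotopy for every generator
that avoids the first strand. The first crossing involves only the top two layers, so it is
handled inside the algebra on two strands. Admissibility is used only for a single arc.
Applied to the unit ideal, the same argument shows that the layered tangles span.

Several ingredients are borrowed. The plan of our spanning argument (first find a left ideal,
then reorder the factors) is that of \cite[Section~3]{WY09}, although the calculations here are
much shorter. Reading admissibility from the action on a single arc is the idea of \cite{WY06}.
Generating functions for loop values appear in \cite{BB01,RX,G09,SW}. Layered bases for affine
tangles are known from \cite{GH06,GH1}, and we reprove their independence by the determinant
argument of \cite{MW89}. For algebras of Hecke type, Brundan and Kleshchev
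\cite[Section~3]{BK01} obtain cyclotomic bases by locating the cyclotomic ideal inside the
affine algebra. What we believe to be new is that this can be done for tangles, by the
reduction in Proposition~\ref{prop:closed}. Apart from elementary facts about tangle diagrams,
we quote only two results: the rank of the Ariki--Koike algebras \cite{AK94}, and Turaev's
theorem on links in the solid torus \cite{T88}.

The paper is arranged as follows. Section~\ref{sec:alg} defines $\bnk$ and
Section~\ref{sec:span} proves that the proposed basis spans it. Section~\ref{sec:adm}
restates admissibility as the stability of an ideal. Section~\ref{sec:tangles} introduces
the tangle algebras, Section~\ref{sec:two} contains the reduction to two strands, and
Section~\ref{sec:free} completes the proof.

\section{The cyclotomic BMW algebras $\bnk$}\label{sec:alg}

Fix $n,k\geq1$. Let $R$ be a commutative ring with units $q,\lam,q_0$ and elements
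$q_1,\dots,q_{k-1}$, $A_0,\dots,A_{k-1}$ such that
\begin{equation}\label{eq:ground}
\lam-\lam^{-1}=\delta(1-A_0),\qquad\text{where }\delta=q-q^{-1}.
\end{equation}
Put $q_k=-1$, and $q_i=0$ if $i<0$ or $i>k$. Let $\Lambda=R[y^{\pm1}]$ and
$f=\sum_iq_iy^i\in\Lambda$.

\begin{defn}
The \emph{\textbf{cyclotomic BMW algebra}} $\bnk$ is the $R$-algebra generated by $Y^{\pm1}$ and
$X_i^{\pm1},e_i$ $(1\leq i<n)$ with the following relations.
\begin{gather*}
X_i-X_i^{-1}=\delta(1-e_i),\qquad X_ie_i=e_iX_i=\lam e_i,\qquad e_i^2=A_0e_i;\\
X_iX_j=X_jX_i,\qquad X_ie_j=e_jX_i,\qquad e_ie_j=e_je_i\qquad(|i-j|\geq2);\\
X_iX_jX_i=X_jX_iX_j,\qquad X_iX_je_i=e_je_i=e_jX_iX_j,\qquad e_ie_je_i=e_i\qquad(|i-j|=1);\\
X_1YX_1Y=YX_1YX_1,\qquad YX_i=X_iY,\qquad Ye_i=e_iY\qquad(i>1);\\
YX_1Ye_1=\lam^{-1}e_1=e_1YX_1Y,\qquad e_1Y^pe_1=A_pe_1\quad(0\leq p<k),\qquad f(Y)=0.
\end{gather*}
\end{defn}

\textbf{Notation.}\quad The anti-involution fixing the generators is written $*$. We let
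$\B_l\s\bnk$ be the subalgebra generated by $Y^{\pm1}$ and the $X_i^{\pm1},e_i$ with $i<l$,
and put $\B_0=R$. Set $Y_1=Y$ and $Y_{i+1}=X_iY_iX_i$. The symbol $\gamma_i$ stands for any of
$X_i^{\pm1},e_i$. We write $[p]$ for the set of integers between $0$ and $p$ inclusive. A
product of subsets means the $R$-span of the products of their elements.

\medskip
For $|i-j|=1$ the relations give at once
\begin{equation}\label{eq:basic}
e_iX_je_i=\lam^{-1}e_i,\qquad X_ie_je_i=X_j^{-1}e_i,\qquad e_ie_jX_i=e_iX_j^{-1}.
\end{equation}
The identities in the next proposition are standard.

\begin{prop}\label{prop:ids}
\begin{enumerate}
\item[(a)] $X_iX_{i+1}\gamma_i=\gamma_{i+1}X_iX_{i+1}$ and
$e_ie_{i+1}e_{i+2}\gamma_i=\gamma_{i+2}e_ie_{i+1}e_{i+2}$.
\item[(b)] $Y_j$ commutes with $\B_{j-1}$, and with $\gamma_i$ for $i>j$.
\item[(c)] $Y_iY_{i+1}e_i=e_i=e_iY_iY_{i+1}$, and $e_ie_{i+1}Y_i=Y_{i+2}e_ie_{i+1}$.
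\item[(d)] $X_iY_{i+1}^p-Y_i^pX_i\in\sum_{s\in[p]}R\,Y_i^{p-s}(1-e_i)Y_{i+1}^s$ for all $p\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first identity is a defining relation. In the second, both sides are $e_ie_{i+2}$ if
$\gamma=e$, and $e_iX_{i+1}^{-1}e_{i+2}$ if $\gamma=X$.

(b) For $i\leq j-2$, part (a) moves $\gamma_i$ through $X_1\cdots X_{j-1}$, turning it into
$\gamma_{i+1}$, which commutes with $Y$; it then moves back through $X_{j-1}\cdots X_1$. Also $Y$
commutes with $Y_2$, hence with $Y_j$. The last claim is clear.

(c) The case $i=1$ is a defining relation. Since
$Y_{i+1}Y_{i+2}=X_iX_{i+1}Y_iY_{i+1}X_{i+1}X_i$, induction gives
$Y_{i+1}Y_{i+2}e_{i+1}=X_iX_{i+1}Y_iY_{i+1}e_ie_{i+1}=X_iX_{i+1}e_ie_{i+1}=e_{i+1}$. Now apply $*$.
Finally $e_iY_ie_{i+1}=e_iY_{i+1}^{-1}e_{i+1}=e_iY_{i+2}e_{i+1}$.

(d) For $p\geq0$, iterate $X_iY_{i+1}=Y_iX_i+\delta(1-e_i)Y_{i+1}$. To pass from $p$ to $-p$,
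multiply by $Y_i^{-p}$ on the left and by $Y_{i+1}^{-p}$ on the right.
\end{proof}

\begin{lemma}\label{lem:loop}
For all $i$ and all $p\in\Z$,
\[
e_iY_i^pe_i\in e_i\B_{i-1}\qquad\text{and}\qquad
X_iY_i^pe_i\in\sum_{|s|\leq|p|}Y_i^se_i\B_{i-1}.
\]
\end{lemma}

\begin{proof}
For a given $i$ the first statement implies the second: multiply
Proposition~\ref{prop:ids}(d), with $-p$ for $p$, by $e_i$ on the right and use
Proposition~\ref{prop:ids}(c). We prove the first by induction on $i$. The case $i=1$ follows
from $f(Y)=0$.

Let $i\geq2$, and abbreviate $X=X_{i-1}$, $e=e_{i-1}$, $a=Y_{i-1}$. Let $N_\pm$ be the
$\B_{i-1}$-bimodule generated by $e$, $X^{\pm1}$ and all $X^{\pm1}a^pX^{-1}$. By induction and $*$,
we have $ea^pX^{-1}\in\B_{i-1}e\B_{i-1}$. The relation $X-X^{-1}=\delta(1-e)$ therefore shows that
$N_+=N_-\ni1$. Now $Y_i$ commutes with $\B_{i-1}$, and $Y_ie=a^{-1}e$ and $Y_iX^{-1}=Xa$. Hence
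$Y_iN_-=N_+$, and so $N_+$ contains all powers of $Y_i$. It remains to see that
$e_iN_+e_i\s e_i\B_{i-1}$. This follows from $e_iee_i=e_i$, $e_iXe_i=\lam^{-1}e_i$ and
\[
e_iXa^pX^{-1}e_i=e_ieX_i^{-1}a^pX_iee_i=e_i(ea^pe)e_i\in e_i\B_{i-2}.\qedhere
\]
\end{proof}

\section{Spanning sets of $\bnk$}\label{sec:span}

The quotient of $\B_l^k$ by the ideal generated by the $e_i$ is the Ariki--Koike algebra
$\mathfrak h_{l,k}$, which is free of rank $k^ll!$ \cite{AK94}. (If $f$ does not split, the
monomial basis of \cite{AK94} descends from a free extension of $R$ over which it does.) Choose
any basis of $\mathfrak h_{l,k}$, lift it in any way to $\B_l^k$, and let $\W_l$ be the image of
this lift in $\B_l$. For $l=0$ the algebras are $R$. Then
\begin{equation}\label{eq:AK}
\B_l=R\W_l+\B_le_{l-1}\B_l,
\end{equation}
where the last term is absent if $l\leq1$. Following \cite{WY09}, put
\[
P=\{\lfloor k/2\rfloor-k+1,\dots,\lfloor k/2\rfloor\},\qquad
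\alpha_{ijl}^p=Y_i^pX_i\cdots X_{j-1}e_j\cdots e_l\quad(i\leq j\leq l+1).
\]
For $0\leq2m\leq l$, let $V_{l,m}$ and $\ov V_{l,m}$ be the families of products
\[
\alpha^{p_1}_{i_1,j_1,l-1}\alpha^{p_2}_{i_2,j_2,l-3}\cdots\alpha^{p_m}_{i_m,j_m,l-2m+1}
\qquad\text{and}\qquad
\alpha^{p_1}_{i_1,j_1,l-2}\alpha^{p_2}_{i_2,j_2,l-4}\cdots\alpha^{p_m}_{i_m,j_m,l-2m}
\]
respectively, where $i_1>\dots>i_m\geq1$, $i_t\leq j_t\leq l-2t+1$ and $p_t\in P$. An empty
product is $1$.

\begin{thm}\label{thm:span}
For arbitrary parameters, the family
\[
\mathbb B=\big(\,v\chi w^*\;:\;0\leq2m\leq n,\ v\in V_{n,m},\ \chi\in\W_{n-2m},\
w\in\ov V_{n,m}\big)
\]
has $k^n(2n-1)!!$ members and spans $\bnk$.
\end{thm}

For the next three lemmas fix $l<n$. For $1\leq i\leq j\leq l$ write
$v_i=e_i\cdots e_l$ and $v_{ij}=X_i\cdots X_{j-1}v_j$. From $X_tv_{t+1}=X_{t+1}^{-1}v_t$ and
Proposition~\ref{prop:ids} we get
\begin{equation}\label{eq:v}
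v_{ij}=X_j^{-1}\cdots X_{i+1}^{-1}v_i,\qquad
v_i\gamma_t=\gamma_{t+2}v_i,\qquad v_iY_t=Y_{t+2}v_i\qquad(i\leq t\leq l-2).
\end{equation}
For an interval $Q\ni0$ of integers, define
\[
C_i^p=\sum_{j=i}^lY_i^pv_{ij}\B_{l-1},\qquad C_{l+1}^p=0,\qquad
L_i^Q=\sum_{t\geq i}\sum_{p\in Q}C_t^p.
\]
Note that $C_i^0=v_i\B_{l-1}+X_iC_{i+1}^0$.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(a)] $\B_{i-1}C_i^p\s C_i^p$.
\item[(b)] $\gamma_tC_i^p\s C_i^p+v_t\B_{l-1}$ for $i<t\leq l$.
\item[(c)] $e_iC_{i+1}^p\s v_i\B_{l-1}$, and for $c\in C_{i+1}^0$,
\[
X_iY_{i+1}^pc-Y_i^pX_ic\in\sum_{s\in[p]}\big(C_{i+1}^s+Y_i^sv_i\B_{l-1}\big).
\]
\item[(d)] $\gamma_tL_i^Q\s L_i^Q+\sum_{p\in Q}C_t^{-p}$ for $i\leq t\leq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $\B_{i-1}\s\B_{l-1}$ commutes with $Y_i^pv_{ij}$.

(b) Since $Y_i\in\B_{l-1}$ commutes with $\gamma_t$ and $v_t$, we may take $p=0$. If $t<j$ then
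$\gamma_tv_{ij}=v_{ij}\gamma_{t-1}$, and if $t>j+1$ then $\gamma_tv_{ij}=v_{ij}\gamma_{t-2}$. The
cases $t=j,j+1$ follow from $X_t-X_t^{-1}=\delta(1-e_t)$ and
\begin{align*}
X_jv_{ij}&=v_{i,j-1},& e_jv_{ij}&=\lam^{-1}v_jX_i\cdots X_{j-2},\\
X_{j+1}^{-1}v_{ij}&=v_{i,j+1},& e_{j+1}v_{ij}&=v_{j+1}X_i\cdots X_{j-1}.
\end{align*}

(c) By (a), $e_iC_{i+1}^p=e_iY_i^{-p}C_{i+1}^0=e_iC_{i+1}^0$. By \eqref{eq:v},
$e_iv_{i+1,j}=v_iX_{j-2}^{-1}\cdots X_i^{-1}$. This proves the first claim, and the second then
follows from Proposition~\ref{prop:ids}(d) and (a).

(d) By (a) and (b), only the summands $C_t^p$ and $C_{t+1}^p$ of $L_i^Q$ need attention. Let
\[
F=\sum_{p\in Q\cup-Q}Y_t^pv_t\B_{l-1},\qquad G=\sum_{p\in Q}C_{t+1}^p.
\]
Lemma~\ref{lem:loop} gives $\gamma_tF\s F$, and (c) gives $e_tG\s F$. As
$X_t^2=1+\delta X_t-\delta\lam e_t$, the module $F+G+X_tG$ is stable under each $\gamma_t$. By (c)
it equals $F+G+\sum_{p\in Q}C_t^p$.
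\end{proof}

\begin{lemma}\label{lem:left}
We have $\B_{l+1}e_l=L_1^P$ and $e_l\B_{l+1}e_l\s e_l\B_{l-1}$.
\end{lemma}

\begin{proof}
Put $L=L_1^P$, so that $e_l\in L\s\B_{l+1}e_l$. Lemma~\ref{lem:C}(a) and $f(Y)=0$ give
$\B_1L\s L$. Suppose that $\B_tL\s L$, where $t\leq l$. Then $C_t^{-p}=Y_t^{-p}C_t^0\s L$ for every
$p$, so Lemma~\ref{lem:C}(d) gives $\B_{t+1}L\s L$. By induction $L$ is a left ideal of $\B_{l+1}$,
which proves the first claim. For the second, multiply $Y_i^pv_{ij}$ by $e_l$ on the left. If $i=l$,
use Lemma~\ref{lem:loop}. If $i<l$, then $Y_i^pv_{ij}$ lies in $\B_{l-1}X_{l-1}e_l$ or
$\B_{l-1}e_{l-1}e_l$, and we use \eqref{eq:basic} or $e_le_{l-1}e_l=e_l$.
\end{proof}

\begin{lemma}\label{lem:order}
If $i\leq j\leq l$, $i\leq g\leq h\leq l-2$ and $p,r\in P$, then
$\alpha_{ijl}^p\,\alpha_{g,h,l-2}^r\in L_{i+1}^Pe_{l-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:v},
$v_i\alpha_{g,h,l-2}^r=\alpha_{g+2,h+2,l}^r\,v_i=\alpha_{g+2,h+2,l}^r\,e_i\cdots e_{l-2}$, which lies
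in $C_{g+2}^re_{l-2}$. Since $Y_i^{\pm1}$ preserves $L_{i+1}^P$, it is enough to prove that
\[
X_j^{-1}\cdots X_{i+1}^{-1}C_{g+2}^r\s L_{i+1}^P.
\]
Let $Q=P\cap-P$. By Lemma~\ref{lem:C}(d), each $X_t^{-1}$ with $t>i$ preserves $L_{i+1}^Q$. This
settles the case $r\in Q$. Otherwise $k$ is even, $r=k/2$ and $Q=\{1-r,\dots,r-1\}$. The factors
$X_t^{-1}$ with $t\leq g$ preserve $C_{g+2}^r$. For the next factor, Lemma~\ref{lem:C}(c) gives
\[
X_{g+1}^{-1}C_{g+2}^r=Y_{g+1}X_{g+1}C_{g+2}^{r-1}
\s\sum_{s=0}^{r-1}\big(C_{g+1}^{s+1}+C_{g+2}^s\big)\s C_{g+1}^r+L_{i+1}^Q.
\]
The remaining factors preserve $C_{g+1}^r+L_{i+1}^Q$, by Lemma~\ref{lem:C}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Put $E_{l,m}=e_{l-1}e_{l-3}\cdots e_{l-2m+1}$. We claim that
\begin{equation}\label{eq:BE}
\B_lE_{l,m}\s V_{l,m}\B_{l-2m}.
\end{equation}
We use the lemmas with $l-1$ in place of $l$, and induct on $m$. The cases $m\leq1$ are covered
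by Lemma~\ref{lem:left}, so let $m\geq2$. Then $\B_lE_{l,m}=L_1^PE_{l-2,m-1}$, and we show by
downward induction on $i$ that $L_i^PE_{l-2,m-1}\s V_{l,m}\B_{l-2m}$. By induction on $m$, each
$C_i^pE_{l-2,m-1}$ lies in the span of elements
\[
\alpha^p_{i,j,l-1}\alpha^r_{g,h,l-3}\,x\in\alpha^p_{i,j,l-1}V_{l-2,m-1}\B_{l-2m},
\qquad\text{with }x\in\B_{l-4}E_{l-4,m-2}.
\]
If $g<i$, such an element lies in $V_{l,m}\B_{l-2m}$. If $g\geq i$, it lies in
$L_{i+1}^PE_{l-2,m-1}$ by Lemma~\ref{lem:order}. This proves \eqref{eq:BE}.

Let $I_m$ be the ideal of $\bnk$ generated by $E_{n,m}$, with $I_m=0$ if $2m>n$. The members of
$V_{n,m}$ are those of $\ov V_{n,m}$ multiplied on the right by $E_{n,m}$, and $E_{n,m}$ commutes
with $\B_{n-2m}$. Hence \eqref{eq:BE}, its image under $*$, and \eqref{eq:AK} give
\[
I_m\s V_{n,m}\B_{n-2m}\ov V_{n,m}^{\,*}\s V_{n,m}\W_{n-2m}\ov V_{n,m}^{\,*}+I_{m+1}.
\]
As $I_0=\bnk$, the family $\mathbb B$ spans.

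The indices $(i_t,j_t)$ enumerate the sets of $m$ disjoint pairs in $\{1,\dots,n\}$: the pair with
the largest left end is $\{i_1,j_1+1\}$; delete it, renumber and repeat. So $\mathbb B$ has
\[
\sum_m\Big(k^m\tbinom n{2m}(2m-1)!!\Big)^2k^{n-2m}(n-2m)!=k^n(2n-1)!!
\]
members, as one sees by sorting Brauer diagrams by their number of horizontal arcs.
\end{proof}

\section{The Admissibility Conditions}\label{sec:adm}

Write $k=2z-\epsilon$ with $\epsilon\in\{0,1\}$, and put $F_j=q_j+q_0^{-1}q_{k-j}$ and
\begin{align*}
\beta&=q_0\lam-q_0^{-1}\lam^{-1}+(1-\epsilon)\delta,\\
h_l&=\lam^{-1}F_l+\delta\Big(\sum_{r\geq1}q_{r+l}A_r-\sum_{i>l}q_{2i-l}+\sum_{i<z}q_{2i-l}\Big)
&&(1\leq l<k),\\
h_l'&=q_0^{-1}\sum_{r\geq1}q_{r+k-l}A_r-\sum_{r\geq0}q_{r+l}A_r
-\sum_{i<l}F_{2i-l}+\sum_{i\geq z}F_{2i-l}&&(1\leq l\leq\lfloor k/2\rfloor).
\end{align*}

\begin{defn}\label{defn:adm}
The parameters are \emph{\textbf{admissible}} if $\beta=0$ and $h_l=h_l'=0$ for
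$1\leq l\leq\lfloor k/2\rfloor$.
\end{defn}

\textbf{Remark:} This is \cite[Definition~4.3]{WY09}. The limits of summation written there
result from dropping terms which vanish or cancel, and the condition $h_0=0$ there is
\eqref{eq:ground}.

\medskip
Define $A_p$ for $p\geq k$ by requiring $\sum_iq_iA_{i+j}=0$ for all $j\geq0$. Then define
$A_{-p}$ for $p\geq1$ recursively by
\begin{equation}\label{eq:neg}
\lam A_p=\lam^{-1}A_{-p}+\delta\sum_{s=1}^{p-1}(A_{p-s}A_{-s}-A_{p-2s}).
\end{equation}
Let $\omega:\Lambda\to R$ be the linear map with $\omega(y^p)=A_p$ for $p\in\Z$. Let
$\xi:\Lambda\to\Lambda$ be the linear map determined by
\begin{equation}\label{eq:rec}
\xi(1)=\lam,\qquad y\,\xi(yg)=\xi(g)-\delta g+\delta\omega(g)\qquad(g\in\Lambda).
\end{equation}
Explicitly, for $p\geq0$,
\begin{equation}\label{eq:xi}
\xi(y^p)=\lam y^{-p}-\delta\sum_{s=1}^p(y^{p-2s}-A_{p-s}y^{-s}),\qquad
\xi(y^{-p})=\lam y^p+\delta\sum_{s=1}^p(y^{p-2s}-A_{-s}y^{p-s}).
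\end{equation}
We write $g$ for $g(Y)$ when no confusion can arise.

\begin{lemma}\label{lem:xi}
We have $\omega\xi=\lam\omega$. If $n\geq2$, then $X_1ge_1=\xi(g)e_1$ and $e_1ge_1=\omega(g)e_1$
in $\bnk$, for all $g\in\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:xi} and \eqref{eq:ground}, both $\omega\xi(y^p)=\lam A_p$ and
$\omega\xi(y^{-p})=\lam A_{-p}$ are restatements of \eqref{eq:neg}. The element $YX_1YX_1$ commutes
with $X_1$ and $Y$ and fixes $e_1$. Hence
\[
YX_1Yge_1=X_1^{-1}ge_1=(X_1-\delta+\delta e_1)ge_1,
\]
which is the recursion \eqref{eq:rec}. Since $e_1Y^pe_1=A_pe_1$ for $p\geq0$, we get
$X_1Y^pe_1=\xi(y^p)e_1$ for $p\geq0$. Multiplying this by $e_1$ on the left and comparing with
\eqref{eq:neg} gives $e_1Y^{-p}e_1=A_{-p}e_1$, by induction on $p$. Running the recursion
downwards then gives $X_1Y^{-p}e_1=\xi(y^{-p})e_1$.
\end{proof}

\begin{defn}
An ideal $I$ of $\Lambda$ is \emph{\textbf{stable}} if $\xi(I)\s I$ and $\omega(I)\s I$.
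\end{defn}

The ideal $\Lambda$ is stable. Since the extreme coefficients of $f$ are units, any $k$
consecutive powers of $y$ give a basis of $\Lambda/f\Lambda$. In particular $f\Lambda\cap R=0$, so
for $I=f\Lambda$ the second condition says $\omega(I)=0$.

\begin{prop}\label{prop:adm}
The parameters are admissible if and only if $f\Lambda$ is stable.
\end{prop}

\begin{proof}
We first express the $h_l$ and $h_l'$ by generating functions. Let $S\s R((y))$ be obtained from
$\Lambda$ by inverting the Laurent polynomials whose extreme coefficients are units. The involution
$\ov y=y^{-1}$ extends to $S$. The series $a=\sum_{r\geq1}A_ry^r$ lies in $S$, because
$\ov fa=\sum_{l\geq0}y^{-l}\sum_{r\geq1}q_{r+l}A_r$ is a Laurent polynomial. Put
\[
\theta=\frac{y^2}{1-y^2},\qquad w=\frac{y^{2-\epsilon}}{1-y^2},\qquad
\rho=-\frac{y^k\ov f}{q_0f},\qquad G=a-\theta,\qquad Z=\lam^{-1}+\delta G.
\]
Then $\ov\theta=-1-\theta$, $\ w\ov w=-\theta(1+\theta)$, $\ \rho\ov\rho=q_0^{-2}$ and
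$w+\ov w=\epsilon-1$. Thus
\begin{equation}\label{eq:beta}
q_0^{-1}\beta=\lam-q_0^{-2}\lam^{-1}-\delta q_0^{-1}(w+\ov w).
\end{equation}
Define
\[
D=Z-\ov\rho\,(\lam^{-1}+\delta q_0w),\qquad
D'=1-A_0-\ov G-\rho G+(q_0\rho-q_0^{-1})\ov w.
\]
With $F=\sum_jF_jy^j=f+q_0^{-1}y^k\ov f$, these definitions read
\begin{align*}
\ov fD&=\lam^{-1}\ov F+\delta\Big(\ov fa-\ov f\theta+f\sum_{i<z}y^{-2i}\Big),\\
fD'&=q_0^{-1}y^k\ov fa-f(A_0+\ov a)-\theta F+\ov F\sum_{i\geq z}y^{2i}.
\end{align*}
Comparing term by term, we see that $h_l$ is the coefficient of $y^{-l}$ in $\ov fD$, and that
$h_l'$ is the coefficient of $y^l$ in $fD'$. The same expression gives the other coefficients of
$\ov fD$. For $l\geq k$ all its terms vanish. For $l<0$ the first sum is $\omega(y^{-l}f)=0$ and the
other two cancel. For $l=0$ it is $\lam^{-1}F_0+\delta(-q_0A_0+q_0-q_{2z})=\beta$. Therefore
\begin{equation}\label{eq:H}
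\ov fD=\beta+\sum_{l=1}^{k-1}h_ly^{-l}.
\end{equation}

We need three identities. First, expanding the definitions and using \eqref{eq:ground} and
\eqref{eq:beta},
\begin{equation}\label{eq:I1}
\delta D'=q_0^{-1}\beta-\ov D-\rho D.
\end{equation}
Second, \eqref{eq:xi} says that
$\xi(y^p)=y^{-p}Z+\delta y^p/(1-y^2)-\delta\sum_{j\geq0}A_{p+j}y^j$ for $p\geq0$. Hence
\begin{equation}\label{eq:I2}
\xi(f)=\ov fZ+\frac{\delta f}{1-y^2}
=\ov fD-\Big(q_0^{-1}\lam^{-1}y^{-k}+\delta\sum_{i=1}^{z-1}y^{-2i}\Big)f.
\end{equation}
Third, put $c_l=\omega(y^{-l}f)$, which is zero for $l\leq0$. We claim that
\begin{equation}\label{eq:I3}
D=0\quad\text{implies}\quad\sum_{l\geq1}c_ly^l=-fD'.
\end{equation}
Let $b=\sum_{r\geq1}A_{-r}y^r$, so that $\sum_lc_ly^l=f(b+A_0+\ov a)$. Summing \eqref{eq:neg} gives
$\lam a=\lam^{-1}b+\delta ab-\delta\theta(a+A_0+b)$, which rearranges to
$Z(b-\theta)=\lam G-\delta w\ov w$. If $D=0$, then $\beta=0$ and
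$Z\rho=q_0^{-2}\lam^{-1}+\delta q_0^{-1}w$. So, by \eqref{eq:beta},
\[
Z(b+A_0+\ov a+D')=Z(b-\theta)-Z\rho\,(G-q_0\ov w)-q_0^{-1}\ov wZ=q_0^{-1}\beta G=0.
\]
As $Z$ is a unit in $R((y))$, this proves \eqref{eq:I3}.

Now let $I=f\Lambda$, and suppose that the parameters are admissible. Multiplying \eqref{eq:I1} by
$f$ and using \eqref{eq:H} gives $\delta h_l'=q_0^{-1}\beta q_l-h_l+q_0^{-1}h_{k-l}$ for
$1\leq l\leq\lfloor k/2\rfloor$. Hence all the $h_l$ vanish, so $D=0$ and $\delta D'=0$. By
\eqref{eq:I3}, $c_l=0$ for $l\leq\lfloor k/2\rfloor$, and $\delta\omega(I)=0$. Now \eqref{eq:rec} and
\eqref{eq:I2} give, for all $l\in\Z$,
\[
\xi(y^{-l}f)\equiv y^l\xi(f)\equiv-q_0^{-1}\lam^{-1}y^{l-k}f\pmod{\delta I}.
\]
Thus $\xi(I)\s I$. Applying $\omega$ gives $\lam c_l=-q_0^{-1}\lam^{-1}c_{k-l}$. One of $l$ and $k-l$ is
at most $\lfloor k/2\rfloor$, so every $c_l$ vanishes, and $I$ is stable.

Conversely, let $I$ be stable. By \eqref{eq:I2}, the polynomial \eqref{eq:H} lies in $I$. It involves
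only $k$ consecutive powers of $y$, so it is zero. Then $fD'=0$ by \eqref{eq:I3}, and the parameters
are admissible.
\end{proof}

\section{The Cyclotomic Kauffman Tangle Algebras}\label{sec:tangles}

An \emph{affine tangle} is a tangle diagram with a distinguished vertical strand on the left, the
\emph{flagpole}, taken up to regular isotopy. Endpoints are counted and numbered from the left,
omitting the flagpole, and $st$ means $s$ placed above $t$. We use the following \emph{elementary}
tangles: the crossings $X_i^{\pm1}$; the cup $\cp_i$ joining the upper endpoints $i,i+1$; the cap
$\ca_i$ joining the lower endpoints $i,i+1$; and the windings $Y^{\pm1}$ of the first strand around the
flagpole. We put $e_i=\cp_i\ca_i$. As in \cite{GH1}, the winding $Y$ is normalised by a curl so that
$YX_1YX_1\cp_1=\cp_1$ in the module defined next.

\begin{defn}
Let $\T(a,b)$ be the $R$-module spanned by the affine tangles with $a$ upper and $b$ lower endpoints,
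modulo the local relations
\[
X_i-X_i^{-1}=\delta(1-e_i),\qquad X_i\cp_i=\lam\cp_i,\qquad \ca_iX_i=\lam\ca_i,\qquad
\ca_1Y^p\cp_1=A_p\quad(p\geq0).
\]
Let $\T^k(a,b)$ be its quotient by the local relation $f(Y)=0$. The
\emph{\textbf{cyclotomic Kauffman tangle algebra}} is $\KT_n^k=\T^k(n,n)$.
\end{defn}

A diagram can be pushed to the right of the flagpole, except for simple windings \cite{GH06}, and then
cut into horizontal slices. So, up to curls, it is a product of elementary tangles. The same can be
done outside a disc containing a power of $Y$. Hence the kernel of $\T(a,b)\to\T^k(a,b)$ is spanned by
the products $sf(Y)t$. Flipping diagrams from top to bottom gives an anti-involution $*$, which fixes
$Y$ and $X_i$ and exchanges $\cp_i$ with $\ca_i$. Among the isotopies we shall use are
\[
\ca_{i\pm1}\cp_i=1,\qquad X_iX_{i+1}\cp_i=\cp_{i+1},\qquad X_{i+1}X_i\cp_{i+1}=\cp_i.
\]
The proof of Lemma~\ref{lem:xi}, with a cup on the right and a cap on the left in place of $e_1$, gives
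\begin{equation}\label{eq:arc}
X_1g\,\cp_1=\xi(g)\,\cp_1,\qquad\ca_1g\,\cp_1=\omega(g)\qquad(g\in\Lambda)
\end{equation}
in the modules $\T(a,b)$. The defining relations of $\bnk$ hold in $\KT_n^k$, so there is a homomorphism
$\psi:\bnk\to\KT_n^k$ sending each generator to the tangle of the same name.

\begin{lemma}\label{lem:onto}
The map $\psi$ is surjective.
\end{lemma}

\begin{proof}
Let $K_c$ be the image of $\B_c^k$ in $\KT_c^k$. We claim that
\[
\cp_iK_c\ca_j\s K_{c+2}\quad(c\geq0),\qquad \ca_iK_{c+2}\cp_j\s K_c\quad(c\geq1).
\]
Cups in different positions differ by a braid, as do caps, so we may take $i=j=c+1$. The first
inclusion is then clear. For $x\in K_{c+2}$, Lemma~\ref{lem:left} gives $x'\in K_c$ with
$e_{c+1}xe_{c+1}=\cp_{c+1}x'\ca_{c+1}$. Multiplying by $\ca_c$ on the left and $\cp_c$ on the right yields
$\ca_{c+1}x\cp_{c+1}=x'$.

Now take a product of cups, caps and elements of the $K_c$, with $n$ strands at each end. If the number
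of strands ever exceeds $n$, apply the second inclusion where it is greatest. If it falls below $n$,
apply the first where it is least. Each step removes a cup and a cap, so the product lies in $K_n$.
\end{proof}

The modules $\T(a,b)$ and the maps $\xi,\omega$ depend only on $\lam$, $\delta$ and the $A_p$ with
$p\geq0$. They therefore make sense over any algebra over
\[
\widehat R=\Z[\lam^{\pm1},\delta,A_0,A_1,\dots]\big/\big(\lam-\lam^{-1}-\delta(1-A_0)\big).
\]
Being defined by generators and relations, the $\T(a,b)$ commute with base change. The ring
$\widehat R$ is a domain, because its one relation is linear in $\delta$ with coprime coefficients. We
quote Turaev's theorem in the form given in \cite[Section~2]{GH06}.

\begin{thm}[Turaev \cite{T88}]\label{thm:turaev}
Over $\widehat R[A_0^{-1}]$, the module $\T(0,0)$ is free of rank one, with basis the empty diagram
$\varnothing$.
\end{thm}

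\section{Reduction to Two Strands}\label{sec:two}

In this section $R$ may be any commutative $\widehat R$-algebra. Let $\A$ be the subalgebra of $\T(2,2)$
generated by $Y^{\pm1}$, $X=X_1$ and $e=e_1$.

\begin{lemma}\label{lem:two}
If $I$ is a stable ideal of $\Lambda$, then $\A I\A$ is spanned by the elements
\[
geh,\qquad gX^{-1}h,\qquad gX^{-1}hX,
\]
where $g,h\in\Lambda$ and at least one of $g,h$ lies in $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:arc} and its image under $*$, we have $\A e=\Lambda e$ and $e\A=e\Lambda$, and stability makes
$E=Ie\Lambda+\Lambda eI$ a two-sided ideal of $\A$. Work modulo $E$. A product having both $e$ and an element
of $I$ among its factors is now zero. So, in any product with a factor in $I$, we may use the relation
$X-X^{-1}=\delta$. Put $U=IX^{-1}\Lambda+\Lambda X^{-1}I$. We must show that $\A I\A=U+UX$.

The module $U+UX$ is closed under right multiplication by $X$ and $e$, and $UY^{\pm1}=U$. Since $XYX$
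commutes with $\Lambda$, we have $X^{-1}hXY=YXhX^{-1}$. So if $g$ or $h$ lies in $I$, then
\[
(gX^{-1}hX)\,Y=g'XhX^{-1}=g'X^{-1}hX+\delta(g'hX^{-1}-g'X^{-1}h)\equiv g'X^{-1}hX\pmod U,
\]
where $g'=gY$. This can also be read backwards, for $Y^{-1}$. Thus $U+UX$ is a right ideal, and it contains
$I$ and $X^{-1}I$.

It remains to check that $I\A+X^{-1}I\A=I\A+XI\A$ is a left ideal. It is closed under left multiplication
by $X$ and $e$. For $h\in I$ we have $YXh=X^{-1}h(XYX)$ and $Y^{-1}X^{-1}h=Xh(XYX)^{-1}$, so it is also closed
under left multiplication by $Y^{\pm1}$.
\end{proof}

For even $m$, put $M_m=\T(m,0)$. For $2\leq j\leq m$ let
\[
u_j=X_{j-1}\cdots X_2\cp_1\in\T(m,m-2).
\]
This is an arc joining the upper endpoints $1$ and $j$, lying entirely on one side of (over or under) the
other strands. A \emph{layered tangle} in $M_m$, where $m=2r$, is a product
\begin{equation}\label{eq:layer}
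g_1u_{j_1}g_2u_{j_2}\cdots g_ru_{j_r}\varnothing\qquad(g_t\in\Lambda,\ \ 2\leq j_t\leq m-2t+2).
\end{equation}
The $(m-1)!!$ sequences $(j_1,\dots,j_r)$ correspond bijectively to the pairings of the $m$ endpoints, and
$g_t$ labels the $t$-th arc. For an ideal $I$ of $\Lambda$ and $m\geq2$, let $J_m(I)$ be the span of the
layered tangles with at least one label in $I$. Put $J_0(I)=(I\cap R)\varnothing$.

\begin{prop}\label{prop:closed}
If $I$ is stable, then $\T(a,b)J_b(I)\s J_a(I)$ for all even $a,b$. In particular $M_m=J_m(\Lambda)$, so the
layered tangles span $M_m$.
\end{prop}

\begin{proof}
The last assertion follows from the first, because $\varnothing\in J_0(\Lambda)$. We prove the first for
$I=\Lambda$ and then for general $I$, by the same argument. Write $J_m=J_m(I)$. In the two cases we have,
respectively,
\begin{equation}\label{eq:J}
J_m=\sum_j\Lambda u_jJ_{m-2}\qquad\text{and}\qquad J_m=IM_m+\sum_j\Lambda u_jJ_{m-2}.
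\end{equation}
We show by induction on $m$ that the elementary tangles with at most $m$ strands at either end respect the
modules $J$. For $m=2$ we have $J_2=I\cp_1\varnothing$, and this follows from \eqref{eq:arc} and stability. Let
$m\geq4$. The claim for $Y^{\pm1}$ and $\cp_1=u_2$ is immediate from \eqref{eq:J}.

\medskip\noindent\textbf{Generators of index $i\geq2$.} These commute with $Y$. So they respect the summands
$IM$ in \eqref{eq:J}, and need only be tested on the modules $u_jJ$. Sliding them past the arc $u_j$ gives,
for suitable $i'$ and $j'$,
\[
\cp_iu_j=u_{j'}\cp_{i'},\qquad\text{and, if }i\neq j-1,j,\qquad
\ca_iu_j=u_{j'}\ca_{i'},\quad X_iu_j=u_jX_{i'}.
\]
In the remaining cases,
\[
\ca_ju_j=X_1^{-1}\cdots X_{j-2}^{-1},\qquad\ca_{j-1}u_j=\lam\ca_{j-1}u_{j-1},\qquad
X_ju_j=u_{j+1},\qquad X_{j-1}^{-1}u_j=u_{j-1}.
\]
By induction, $\cp_i$ and $\ca_i$ respect $J$, and hence so does $e_i$. Since $X_i-X_i^{-1}=\delta(1-e_i)$, the
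same holds for $X_i^{\pm1}$.

\medskip\noindent\textbf{Generators of index $1$.} Let $\A$ act on the first two strands, and let
$c=\cp_2\cp_1\in\T(m,m-4)$ be two nested cups. Then $X_1c=X_3c$. Also $u_3=X_1^{-1}\cp_2$, and $\cp_2$ commutes
with $Y$. Therefore
\begin{equation}\label{eq:nest}
g\,u_2\,h\,u_2=geh\,c,\qquad g\,u_3\,h\,u_2=gX^{-1}h\,c,\qquad g\,u_4\,h\,u_2=gX^{-1}hX\,c.
\end{equation}
More generally, $\cp_2u_l=X_{l+1}\cdots X_4\,c$, so that
\begin{equation}\label{eq:nest2}
g\,u_j\,h\,u_l=
\begin{cases}
(X_{l+1}\cdots X_4)\,geh\,c&\text{if }j=2,\\
(X_{j-1}\cdots X_3)(X_{l+1}\cdots X_4)\,gX^{-1}h\,c&\text{if }j\geq3.
\end{cases}
\end{equation}
Let $\mathcal H$ be the algebra generated by $X_3,\dots,X_{m-1}$. We claim that
\[
J_m=\mathcal H\big(\A I\A\,c\,J_{m-4}(\Lambda)+\A\,c\,J_{m-4}\big).
\]
The inclusion $\s$ follows from \eqref{eq:nest2}. For the reverse inclusion, Lemma~\ref{lem:two} (for $I$ and
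for $\Lambda$) and \eqref{eq:nest} show that the module in parentheses lies in $J_m$, and we have already seen that
$\mathcal H$ preserves $J_m$. Since $\A$ commutes with $\mathcal H$, the claim shows that $\A J_m\s J_m$. So
$X_1^{\pm1}$ respects $J$, and finally so does $\ca_1=\ca_2X_1X_2$.
\end{proof}

\begin{prop}\label{prop:affine}
The layered tangles whose labels are powers of $Y$ form a basis of $M_m$. Thus \eqref{eq:layer} identifies
$M_{2r}$ with a direct sum of $(2r-1)!!$ copies of $\Lambda^{\otimes r}$.
\end{prop}

\begin{proof}
By base change we may take $R=\widehat R$. The tangles span by Proposition~\ref{prop:closed}. In particular
$M_0=\widehat R\,\varnothing$, and this module is free by Theorem~\ref{thm:turaev}, since $\widehat R$ is a domain.

Let $b_1,\dots,b_N$ be distinct tangles of the stated form in $M_{2r}$, and let $b_i^-$ be $b_i$ with its labels
inverted. It suffices to show that the matrix with entries $(b_i^-)^*b_j\in M_0=\widehat R$ has nonzero
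determinant. Specialise to $\Z[A_0,A_1,\dots]$ by $\lam\mapsto1$, $\delta\mapsto0$. Crossings of ordinary strands
can now be changed and curls removed. So a closed diagram has value $\prod A_{|p|}$, where $p$ runs over the
winding numbers of its components. The diagram $(b_i^-)^*b_j$ has at most $r$ components, and has $r$ components
of winding number zero exactly when $i=j$. Hence the diagonal entries are $A_0^r$, and the other entries have
degree less than $r$ in $A_0$. The determinant is therefore monic in $A_0$.
\end{proof}

\section{The Freeness of $\bnk$}\label{sec:free}

We return to a ring $R$ as in Section~\ref{sec:alg}.

\begin{thm}\label{thm:tangles}
If the parameters are admissible and $a+b=2r$, then $\T^k(a,b)$ is free of rank $k^r(2r-1)!!$.
\end{thm}

\begin{proof}
Bending the lower endpoints around the right-hand side to the top respects all the local relations, so we may
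take $b=0$. Let $I=f\Lambda$, which is stable by Proposition~\ref{prop:adm}. The kernel of $M_{2r}\to\T^k(2r,0)$ is
$\sum_{m\geq2}\T(2r,m)\,IM_m$. It clearly contains $J_{2r}(I)$. Since $IM_m\s J_m(I)$, it is contained in $J_{2r}(I)$
by Proposition~\ref{prop:closed}. So Proposition~\ref{prop:affine} identifies $\T^k(2r,0)=M_{2r}/J_{2r}(I)$ with a
direct sum of $(2r-1)!!$ copies of $(\Lambda/I)^{\otimes r}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring with parameters as in Section~\ref{sec:alg}.
\begin{enumerate}
\item[(1)] If the parameters are admissible, then the family $\mathbb B$ of Theorem~\ref{thm:span} is an $R$-basis of
$\bnk$, and $\psi:\bnk\to\KT_n^k$ is an isomorphism of $R$-algebras. In particular, both algebras are free of rank
$k^n(2n-1)!!$.
\item[(2)] Conversely, if $\bnk$ is free of rank $k^n(2n-1)!!$ for some $n\geq2$, then the parameters are admissible.
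\end{enumerate}
\end{thm}

\begin{proof}
Put $N=k^n(2n-1)!!$. Over a commutative ring, any $N$ generators of a free module of rank $N$ form a basis.

(1) By Theorem~\ref{thm:span} and Lemma~\ref{lem:onto}, the $N$ elements $\psi(\mathbb B)$ span $\KT_n^k$. By
Theorem~\ref{thm:tangles} they form a basis of it. Hence the spanning family $\mathbb B$ is linearly independent, and
$\psi$ takes a basis to a basis.

(2) Here again $\mathbb B$ is a basis. For a fixed $\chi\in\W_{n-2}$ it contains $Y^pe_1\cdots e_{n-1}\chi$ for all $p\in P$.
So the $Y^pe_1$ with $p\in P$ are linearly independent, and $g(Y)e_1=0$ only if $g\in f\Lambda$. For $g\in f\Lambda$,
Lemma~\ref{lem:xi} gives $\xi(g)e_1=\omega(g)e_1=0$. Thus $f\Lambda$ is stable, and Proposition~\ref{prop:adm} applies.
\end{proof}

\textbf{Remarks:}\quad(1)\ Part (1) is \cite[Corollary~8.2]{WY09}. Part (2) is stated in \cite{WY09}, where the
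calculation needed when $\delta$ is a zero divisor is omitted.

(2)\ The case $r=0$ of Theorem~\ref{thm:tangles} says that $\KT_0^k=R$, so closing tangles defines the Markov trace on
$\bnk$. Its nondegeneracy over the universal admissible ring \cite[Theorem~8.1(1)]{WY09} is the means by which Wilcox
and Yu prove linear independence. We have neither used nor reproved it.

\end{document}
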